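\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\cV}{\mathcal{V}_0}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rms}{\operatorname{rms}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Joint Wyner-Ziv/Dirty-Paper Coding\\ with Any Good Lattice Quantizer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kochman and Zamir showed that modulo-lattice modulation attains the least possible distortion for a Gaussian Wyner-Ziv source sent over a dirty-paper channel. Their proof needs lattices that are good at once for quantization, for covering, and for decoding a mixture of Gaussian noise and self noise. We give a short proof that needs goodness for quantization only. It bounds the size of the lattice decoding error instead of its probability, using an elementary inequality for Voronoi cells and a change of variables. The existence of the required lattices is proved as well, from Chebyshev's inequality.
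\end{abstract}

\textbf{keywords:} joint source/channel coding, modulo-lattice modulation, Wyner-Ziv problem, dirty-paper channel, normalized second moment, transportation inequality.

\section{Introduction}

Suppose that a $K$-dimensional source $\bv S$ is to be conveyed over a channel with input $\bv X$ and output $\bv Y$, where
\begin{equation}\label{model}
\bv S=\bv Q+\bv J,\qquad \bv Y=\bv X+\bv Z+\bv I .
\end{equation}
Here $\bv Q$ and $\bv Z$ are independent, zero-mean white Gaussian vectors with element variances $\sigma_Q^2>0$ and $N>0$. The vectors $\bv J$ and $\bv I$ are arbitrary and independent of $(\bv Q,\bv Z)$. The decoder is given $\bv J$, as in the Wyner-Ziv (WZ) problem \cite{WZ}, and the encoder is given $\bv I$, as in the dirty-paper channel (DPC) \cite{Costa}. The input must satisfy $\frac1K E\|\bv X\|^2\le P$, and a reconstruction $\hat{\bv S}$ is judged by $D=\frac1K E\|\hat{\bv S}-\bv S\|^2$. The least attainable distortion is \cite{MS}
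\begin{equation}\label{opt}
D^{opt}=\frac{N}{P+N}\,\sigma_Q^2 .
\end{equation}

The main result of Kochman and Zamir \cite[Theorem 2]{KZ} is that \eqref{opt} can be approached with no digital code, by reducing the analog signals modulo a single lattice. This technique, modulo-lattice modulation (MLM), originates in \cite{RFZ}. A counterpart based on random codes appears in \cite{WNC}.

The analysis in \cite{KZ} shows that the signal at the decoder stays in the basic lattice cell with high probability. This takes four steps. One needs a lattice that is good for quantization. The same lattice must be good for channel coding. The second property must persist when part of the noise is uniform over the lattice's own cell. Finally, the distortion caused by a decoding failure must be controlled. The first three steps are imported in \cite[Proposition 1]{KZ} from \cite{ELZ,EZ}, which in turn rest on Rogers' covering theorem \cite{Rogers}. The simplest treatment of these three steps that we know is due to Ordentlich and Erez \cite{OE}, who avoid covering but still carry out each step. More recently, Ordentlich \cite{Ord} obtained short bounds on both the second moment and the Gaussian error probability of a random lattice from Siegel's mean value formula.

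In this work only the first step remains. We allow lattice decoding to fail, and show that the wrongly decoded lattice point is short. The reason is that the uniform distribution over the cell of a good quantizer is close to Gaussian in mean square. The signal at the decoder is therefore close to a shrunken copy of the cell, and a point close to the shrunken cell can only be quantized to a short vector. We thus obtain the optimality theorem under a strictly weaker hypothesis.

Section~\ref{sec:lat} proves the two facts about lattices that we need, and Section~\ref{sec:mlm} proves optimality. Section~\ref{sec:disc} discusses what is gained and lost. The appendices relate our hypothesis and our finite-dimensional bound to those of \cite{KZ}.

\section{Background: Good Lattice Quantizers}\label{sec:lat}

For a lattice $\Lambda\subset\R^K$, let $Q_\Lambda(\bv x)$ be the lattice point nearest to $\bv x$, with ties resolved in a $\Lambda$-periodic way, and let $\bv x\bmod\Lambda=\bv x-Q_\Lambda(\bv x)$. The Voronoi cell $\cV=\{\bv x:Q_\Lambda(\bv x)=\bv 0\}$ has volume $V$, and its interior is convex and bounded. For a random vector we write
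\[
\rms(\bv A)=\Bigl(\tfrac1K E\|\bv A\|^2\Bigr)^{1/2},
\]
which obeys the triangle inequality. The second moment of the lattice is $\sigma^2(\Lambda)=\rms^2(\bv D)$, where $\bv D$ is uniform over $\cV$. Our only figure of merit is the scale-invariant quantity
\begin{equation}\label{delta}
\delta(\Lambda)=\ln\frac{2\pi e\,\sigma^2(\Lambda)}{V^{2/K}} .
\end{equation}
It is nonnegative, being $2/K$ times the divergence of $\bv D$ from a white Gaussian vector of equal power \cite{ZF}. A sequence of lattices is \emph{good for quantization} if $\delta(\Lambda_K)\to0$.

The existence of such sequences is due to Poltyrev; see \cite{ZF}. The proof below applies the second-moment method, as in \cite{ELZ,OE}, to the layered lattices that Davenport and Rogers \cite{DR} used for the Minkowski-Hlawka theorem.

\medskip
\begin{prop}\label{exist}
\textbf{(Existence of good quantizers)} There are lattices $\Lambda_K\subset\R^K$, $K\ge2$, with $\delta(\Lambda_K)=O(\frac{\ln K}{K})$.
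\end{prop}

\begin{IEEEproof}
Let $v\le 1$ be the volume of the open ball $B\subset\R^{K-1}$ of radius $\frac12$ about the origin. Put $m=\lceil K^2/v\rceil$ and $\eta=1/(Km)$. For $\bv y\in[0,1)^{K-1}$ define
\[
\Lambda_{\bv y}=\{(\bv i+j\bv y,\;j\eta):\ \bv i\in\Z^{K-1},\ j\in\Z\}.
\]
The box $[0,1)^{K-1}\times[0,\eta)$ is a fundamental cell of $\Lambda_{\bv y}$. Hence $V=\eta$, and $K\sigma^2(\Lambda_{\bv y})$ is the mean squared distance to $\Lambda_{\bv y}$ from a uniform point $(\bv x,t)$ of this box.

Draw $\bv y$ uniformly and independently of $(\bv x,t)$. Modulo $\Z^{K-1}$, the points $\bv x-j\bv y$, $1\le j\le m$, are uniform and pairwise independent. Indeed, each is uniform and independent of $\bv y$, and two of them differ by a nonzero integer multiple of $\bv y$, which is uniform. The number of them that lie in $B+\Z^{K-1}$ thus has mean $mv$ and variance at most $mv$. By Chebyshev's inequality, it is zero with probability at most $1/(mv)\le1/K^2$.

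The layers $j=1,\dots,m$ are all within vertical distance $m\eta=1/K$ of $(\bv x,t)$. The squared horizontal distance to the best of them is at most $\frac14$ when the above number is nonzero, and at most $\frac{K-1}4$ always. So for some $\bv y$,
\[
K\sigma^2(\Lambda_{\bv y})\le\frac14+\frac1{K^2}\cdot\frac{K-1}{4}+\frac1{K^2}\le\frac14+\frac1K .
\]
Finally $\eta\ge v/(2K^3)$, and $v^{2/K}=\frac{2\pi e}{4K}\,e^{O(\ln K/K)}$ by Stirling's formula. Substituting in \eqref{delta} gives the claim.
\end{IEEEproof}
\medskip

The second fact is a special case of Talagrand's transportation inequality \cite{Tal}. We include the standard proof, which uses the coordinatewise map of Rosenblatt and Knothe \cite{Ros,Kno}.

\medskip
\begin{prop}\label{map}
\textbf{(The cell is nearly Gaussian)} Let $\sigma^2(\Lambda)=P$. There is a map $\phi:\R^K\to\cV$ such that, for $\bv W$ white Gaussian with element variance $P$, the vector $\phi(\bv W)$ is uniform over $\cV$ and
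\[
\rms\bigl(\bv W-\phi(\bv W)\bigr)\le\sqrt{P\,\delta(\Lambda)} .
\]
\end{prop}

\begin{IEEEproof}
By scaling, take $P=1$. Let $\gamma$ be the standard normal density. For a uniform point of the interior of $\cV$, let $f_k(\cdot\,|\,x_1,\dots,x_{k-1})$ be the conditional density of the $k$th coordinate. By convexity it is supported on a bounded interval, inside which it is positive and continuous. Define $\phi_k=\phi_k(w_1,\dots,w_k)$ successively by
\[
\int_{-\infty}^{\phi_k}f_k(x\,|\,\phi_1,\dots,\phi_{k-1})\,dx=\int_{-\infty}^{w_k}\gamma(w)\,dw .
\]
Then $\phi(\bv W)$ is uniform over $\cV$. Each $\phi_k$ is bounded, and its derivative $\phi_k'$ with respect to $w_k$ is positive and continuous in $w_k$, with $f_k\phi_k'=\gamma(w_k)$. Since $\prod_kf_k=1/V$, we have $\prod_k\phi_k'=V\prod_k\gamma(w_k)$. Integrating by parts in $w_k$, and then using $u\ge1+\ln u$,
\[
E\ip{\bv W}{\phi(\bv W)}=E\sum_k\phi_k'\ \ge\ K+\ln V+\sum_kE\ln\gamma(W_k)=K-\frac K2\,\delta(\Lambda).
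\]
Both $\bv W$ and $\phi(\bv W)$ have mean squared norm $K$, so $E\|\bv W-\phi(\bv W)\|^2\le K\delta(\Lambda)$.
\end{IEEEproof}

\section{Optimality of Modulo-Lattice WZ/DPC Coding}\label{sec:mlm}

Scale the lattice so that $\sigma^2(\Lambda)=P$. Let the dither $\bv D$, shared by both terminals, be uniform over $\cV$ and independent of $(\bv Q,\bv Z,\bv I,\bv J)$. With factors $\alpha_C$, $\alpha_S$ and $\beta>0$, the MLM scheme of \cite{KZ} is
\begin{subequations}\label{scheme}
\begin{align}
\bv X&=[\beta\bv S+\bv D-\alpha_C\bv I]\bmod\Lambda,\\
\hat{\bv S}&=\frac{\alpha_S}{\beta}\bigl\{[\alpha_C\bv Y-\bv D-\beta\bv J]\bmod\Lambda\bigr\}+\bv J .
\end{align}
\end{subequations}
Translation modulo $\Lambda$ preserves the uniform distribution over $\cV$. Thus $\bv X$ is uniform over $\cV$ and independent of $(\bv Q,\bv Z)$, and the power constraint holds.

\medskip
\begin{theorem}\label{any}
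\textbf{(Distortion with an arbitrary lattice)} For each $0<s<1$ there are factors $\alpha_C,\alpha_S,\beta$, depending only on $s,P,N,\sigma_Q^2$, such that the scheme \eqref{scheme} satisfies
\[
\sqrt D\ \le\ \frac{\sqrt{D^{opt}}}{s}+\frac{4\sigma_Q\sqrt{\delta(\Lambda)}}{1-s}
\]
for every lattice in every dimension, and for all $\bv I$ and $\bv J$.
\end{theorem}
\medskip

Taking $s$ close to $1$ and then letting $K\to\infty$ gives the main result at once.

\medskip
\begin{theorem}\label{main}
\textbf{(Optimality of MLM)} Let $D(\Lambda_K)$ be the distortion of \eqref{scheme} along any sequence of lattices that is good for quantization. For every $\epsilon>0$ there are factors $\alpha_C,\alpha_S,\beta$ such that
\[
\limsup_{K\to\infty}D(\Lambda_K)\le D^{opt}+\epsilon .
\]
\end{theorem}
\medskip

Such sequences exist by Proposition~\ref{exist}. They include all the sequences allowed in \cite[Theorem 2]{KZ}, as we verify in Appendix~\ref{app:good}, so that theorem is a special case.

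The proof of Theorem~\ref{any} compares the scheme with an additive channel. Following \cite{KZ}, define the equivalent noise and its element variance by
\[
\bv Z_{eq}=\alpha_C\bv Z-(1-\alpha_C)\bv X,\qquad \sigma_{eq}^2=\alpha_C^2N+(1-\alpha_C)^2P .
\]
Let $\bv T=\beta\bv Q+\bv Z_{eq}$. By \eqref{model} and \eqref{scheme}, the vector $\alpha_C\bv Y-\bv D-\beta\bv J$ is congruent to $\bv T$ modulo $\Lambda$. Therefore
\begin{equation}\label{error}
\hat{\bv S}-\bv S=\Bigl[\frac{\alpha_S}{\beta}\bv Z_{eq}-(1-\alpha_S)\bv Q\Bigr]-\frac{\alpha_S}{\beta}\,Q_\Lambda(\bv T).
\end{equation}
The bracket is the error of linear estimation over an additive channel. As $\bv Z_{eq}$ is independent of $\bv Q$, its mean square per element is
\begin{equation}\label{lin}
D^{lin}=\frac{\alpha_S^2}{\beta^2}\,\sigma_{eq}^2+(1-\alpha_S)^2\sigma_Q^2 .
\end{equation}
It remains to bound the last term of \eqref{error}.

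\medskip
\begin{lemma}\label{short}
\textbf{(The decoded lattice point is short)} If $\beta^2\sigma_Q^2+\sigma_{eq}^2=s^2P$ with $0<s<1$, then
\[
\rms\bigl(Q_\Lambda(\bv T)\bigr)\le\frac{4s\sqrt{P\,\delta(\Lambda)}}{1-s}.
\]
\end{lemma}

\begin{IEEEproof}
Take any $\bv t\in\R^K$ and $\bv u\in\cV$, and let $\bv l=Q_\Lambda(\bv t)$. The point $\bv t$ is at least as close to $\bv l$ as to the origin, and the reverse is true of $\bv u$. That is,
\[
2\ip{\bv u}{\bv l}\le\|\bv l\|^2\le2\ip{\bv t}{\bv l}.
\]
Hence $(1-s)\|\bv l\|^2\le2\ip{\bv t-s\bv u}{\bv l}$, and by the Cauchy-Schwarz inequality
\begin{equation}\label{geom}
\|Q_\Lambda(\bv t)\|\le\frac{2}{1-s}\,\|\bv t-s\bv u\| .
\end{equation}

Only the distribution of $\bv T$ matters, so we may write $\bv X=\phi(\bv W)$ as in Proposition~\ref{map}, with $\bv W$ independent of $(\bv Q,\bv Z)$. The vector
\[
\bv W'=\frac1s\bigl[\beta\bv Q+\alpha_C\bv Z-(1-\alpha_C)\bv W\bigr]
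\]
is again white Gaussian with element variance $P$, and
\[
\bv T-s\,\phi(\bv W')=(1-\alpha_C)\bigl[\bv W-\phi(\bv W)\bigr]+s\bigl[\bv W'-\phi(\bv W')\bigr].
\]
The hypothesis implies $|1-\alpha_C|\le s$. By Proposition~\ref{map}, the right side therefore has $\rms$ at most $2s\sqrt{P\delta(\Lambda)}$. Now apply \eqref{geom} with $\bv t=\bv T$ and $\bv u=\phi(\bv W')$.
\end{IEEEproof}
\medskip

\begin{IEEEproof}[Proof of Theorem~\ref{any}]
Let $a=N/(P+N)$, so that $D^{opt}=a\sigma_Q^2$. If $s^2\le a$, then $\alpha_S=0$ gives $D=\sigma_Q^2\le D^{opt}/s^2$. Otherwise take the Wiener coefficients, as in \cite{KZ}:
\begin{equation}\label{factors}
\alpha_C=1-a,\qquad \beta^2=(s^2-a)\frac{P}{\sigma_Q^2},\qquad \alpha_S=1-\frac{a}{s^2}.
\end{equation}
Then $\sigma_{eq}^2=aP$, so Lemma~\ref{short} applies. Moreover,
\[
D^{lin}=\frac{D^{opt}}{s^2},\qquad \frac{\alpha_S\sqrt P}{\beta}=\frac{\sigma_Q\sqrt{s^2-a}}{s^2}\le\frac{\sigma_Q}{s}.
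\]
The triangle inequality in \eqref{error} completes the proof.
\end{IEEEproof}
\medskip

Three remarks on these results follow.

1. \textbf{Decoding may fail almost always.} Take the product of a good quantizer $\Lambda_K$ with $\lfloor\sqrt K\rfloor$ copies of $\sqrt{12P}\,\Z$. Its $\delta$ is the dimension-weighted average over the factors, so it still tends to zero and Theorem~\ref{main} applies. However, the added coordinates of $\bv T$ leave their intervals independently, each with a fixed positive probability, so $\Pr\{\bv T\notin\cV\}\to1$. Our hypothesis is thus strictly weaker than that of \cite{KZ}.

2. \textbf{Uncertainty conditions.} Lemma~\ref{short} does not require the choice \eqref{factors}. For any fixed factors with $\beta^2\sigma_Q^2+\sigma_{eq}^2<P$, it gives $D(\Lambda_K)\to D^{lin}$ along every sequence of good quantizers. This contains \cite[Lemma 2]{KZ}, from which the robustness and broadcast results of that paper are derived.

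3. \textbf{Speed of convergence.} With $s=1-\delta(\Lambda_K)^{1/4}$, the lattices of Proposition~\ref{exist} give $D\le D^{opt}+O\bigl((\ln K/K)^{1/4}\bigr)$. We do not claim that this rate is tight.

\section{Discussion: Which Lattice Properties Are Needed}\label{sec:disc}

The lattice entered the proof only through $\delta(\Lambda)$. No error probability or covering radius appeared, and the self noise cost one use of the triangle inequality. Hence, for mean squared distortion in high dimension, the MLM lattice may be designed as a quantizer alone. Campello, Dadush and Ling \cite{CDL} made a complementary reduction in channel coding, where goodness for coding alone suffices under probabilistic shaping. Using transportation to show that a set of not too small probability lies close to most of the space is an idea of Marton \cite{Marton}. Inequality \eqref{geom} is what converts such closeness into a small decoding error.

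The approach has limits. Theorem~\ref{any} is uninformative for small lattices such as $\Z$, where an analysis through the failure probability is preferable (Appendix~\ref{app:fail}). The proof of Lemma~\ref{short} uses the Gaussianity of $\bv Q$ and $\bv Z$. Also, by Remark 1, applications that must recover $\bv T$ exactly still need lattices that are good for channel coding.

\appendices

\section{Comparison of the Measures of Goodness}\label{app:good}

Let $\sigma^2(\Lambda)=P$, $0<\alpha\le1$ and $b=(1-\alpha)^2$. The mixture noise of \cite{KZ} is $\bv Z_\alpha=\sqrt{1-b}\,\bv W-\sqrt b\,\bv D$, where $\bv W$ is white Gaussian with element variance $P$, and $\bv D$ is independent of it and uniform over $\cV$. The loss factor $L(\Lambda,p_e,\alpha)$ is the least $l$ with $\Pr\{\bv Z_\alpha\notin\sqrt l\,\cV\}\le p_e$. Besides a covering condition, which we do not need, the lattices in \cite[Theorem 2]{KZ} satisfy
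\begin{equation}\label{KZgood}
\limsup_{K\to\infty}L(\Lambda_K,p_e,\alpha)\le1\quad\text{for every }p_e>0,
\end{equation}
with $\alpha=\alpha_0=P/(P+N)$. We check that \eqref{KZgood}, for any one $\alpha\in(0,1]$, implies $\delta(\Lambda_K)\to0$.

Fix $l>1$ and $0<p_e<\min(1-b,1/e)$. For large $K$ we have $q=\Pr\{\bv Z_\alpha\notin\sqrt l\,\cV\}\le p_e$. Write $\delta=\delta(\Lambda_K)$ and $h_0=\frac K2\ln(2\pi eP)$, so that $\ln V=h_0-K\delta/2$. The entropy-power inequality, in Lieb's form \cite{Lieb}, states that
\[
h\bigl(\sqrt{1-b}\,\bv A+\sqrt b\,\bv B\bigr)\ge(1-b)h(\bv A)+b\,h(\bv B)
\]
for independent vectors with densities and finite power. It gives $h(\bv Z_\alpha)\ge h_0-bK\delta/2$.

For an upper bound, condition on whether $\bv Z_\alpha\in\sqrt l\,\cV$. Inside this set, the entropy is at most the logarithm of its volume. Outside it, the conditional power per element is at most $P/q$. Hence
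\[
h(\bv Z_\alpha)\le\ln2+(1-q)\Bigl(\ln V+\frac K2\ln l\Bigr)+q\Bigl(h_0+\frac K2\ln\frac1q\Bigr).
\]
Comparing the two bounds,
\[
(1-b-p_e)\,\delta\le\ln l+p_e\ln\frac1{p_e}+\frac2K .
\]
Let $K\to\infty$, and then $l\to1$ and $p_e\to0$.

\section{The Bound through the Failure Probability}\label{app:fail}

Nothing above depends on this appendix. On the way to optimality, \cite[Theorem 1]{KZ} states that $D\le LD^{opt}+p_eD^{max}$, where $L=L(\Lambda,p_e,\alpha_0)$. The factors used there are \eqref{factors} with $s^2=1/L$, and for $s^2>a$,
\[
D^{max}=4\Bigl(\sigma_Q^2+\frac{r^2}{K\beta^2}\Bigr),
\]
where $r$ is the covering radius. The derivation obtains $\Pr\{\bv T\notin\cV\}\le p_e$ by identifying $\bv T$ with $\bv Z_{\alpha_0}/\sqrt L$. These two vectors have equal power, but their self-noise weights are $a$ and $a/\sqrt L$, which differ unless $L=1$. We therefore make no claim about that bound as literally stated. We record that it holds with the actual failure probability $p=\Pr\{\bv T\notin\cV\}$:
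\begin{equation}\label{pbound}
D\le D^{opt}/s^2+p\,D^{max}.
\end{equation}

The argument is essentially that of \cite{KZ}. By \eqref{error}, the event $\bv T\in\cV$ contributes at most $D^{lin}=D^{opt}/s^2$. On its complement, $\|\hat{\bv S}-\bv S\|^2\le2\rho^2+2\|\bv Q\|^2$ with $\rho=r/\beta$. Anderson's inequality \cite{And} says that shifting a symmetric convex set cannot increase its centered Gaussian measure. It gives $\Pr\{\|\bv Q\|>\rho\}\le\Pr\{\beta\bv Q\notin\cV\}\le p$. A $\chi^2_K$ variable has nondecreasing hazard rate for $K\ge2$, and hazard rate at least $\frac12$ for $K=1$, so its mean excess over any level is at most $2K$. Thus
\[
E\bigl\{\|\bv Q\|^2\,1_{\{\bv T\notin\cV\}}\bigr\}\le p\rho^2+E\bigl(\|\bv Q\|^2-\rho^2\bigr)^+\le p\,(\rho^2+2K\sigma_Q^2),
\]
and \eqref{pbound} follows.

\end{document}
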